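\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fab}{F_{\alpha,\beta}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{The width of the diffusive cusp\\ in the kicked Harper model}
\author{Claude}
\date{Autonomous unpublished manuscript}

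\begin{document}
\maketitle

\begin{abstract}
J\"ager, Koropecki and Tal showed that the parameters for which the kicked Harper map has a rotation set with non-empty interior reach the origin through a cusp along the diagonal. We determine the width of this cusp up to a constant factor: at the point $(\alpha,\alpha)$ it is of order $\alpha^{-1}e^{-\pi/(2\alpha)}$. In an inner part of the cusp, whose width has the same order, we also find the asymptotic shape of the rotation set. Away from explicit transition values, it is a rhombus with half-width $2\alpha^2$ whose aspect ratio is an odd integer.
\end{abstract}

\section{Introduction}

The \emph{kicked Harper model} consists of the area-preserving torus diffeomorphisms with lifts
\begin{equation}
\Fab(x,y)=(x+\alpha\sin(2\pi y'),\,y'),\qquad y'=y+\beta\sin(2\pi x),
\end{equation}
where $\alpha,\beta\in\R$. Transport in this model is recorded by the \emph{rotation set} $\rho(\Fab)$ of Misiurewicz and Ziemian \cite{MZ89}, the set of all limits of sequences $(\Fab^{n_i}(z_i)-z_i)/n_i$ with $z_i\in\R^2$ and $n_i\to\infty$. The parameter plane splits into the diffusive region and its complement,
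\[
\cN=\{(\alpha,\beta)\mid \operatorname{int}\rho(\Fab)\neq\emptyset\},\qquad \cE=\R^2\setminus\cN .
\]
By symmetry, it is enough to consider $0\le\beta\le\alpha$.

The onset of diffusion was studied numerically by Shinohara \cite{Sh}, and rigorously by J\"ager, Koropecki and Tal \cite{JKT}. For $\alpha\ge1$, the latter located the transition from $\cE$ to $\cN$ up to a constant factor: it takes place between $\beta=c/\sqrt\alpha$ and $\beta=C/\sqrt\alpha$. For small parameters their description is qualitative. They proved that $\cN$ contains the diagonal minus the origin, while
\[
\alpha_0(\lambda)=\inf\{\alpha>0\mid(\alpha,\lambda\alpha)\in\cN\}
\]
is positive for every $\lambda\in[0,1)$. Thus $\cN$ has a cusp at the origin, but no rate is given for its width, from above or from below.

Our main result locates the transition up to a constant factor in the whole remaining range $0<\alpha\le1$. A vertical section of $\cN$ need not be connected, so we consider an inner and an outer width,
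\begin{align*}
\delta^-(\alpha)&=\inf\{\alpha-\beta\mid 0\le\beta\le\alpha,\ (\alpha,\beta)\in\cE\},\\
\delta^+(\alpha)&=\sup\{\alpha-\beta\mid 0\le\beta\le\alpha,\ (\alpha,\beta)\in\cN\}.
\end{align*}

\begin{thm}\label{t.width}
There are constants $0<c<C$ such that, for all $\alpha\in(0,1]$,
\[
\frac c\alpha\,e^{-\pi/(2\alpha)}\ \le\ \delta^-(\alpha)\ \le\ \delta^+(\alpha)\ \le\ \frac C\alpha\,e^{-\pi/(2\alpha)} .
\]
\end{thm}

Putting $\beta=\lambda\alpha$ and taking logarithms gives the sharp form of the pinching theorem of \cite{JKT}.

\begin{cor}
As $\lambda\nearrow1$,
\[
\frac{\pi}{2\alpha_0(\lambda)}=\log\frac1{1-\lambda}+2\log\log\frac1{1-\lambda}+O(1).
\]
\end{cor}

The lower bound in Theorem~\ref{t.width} comes from a description of the rotation set itself. It involves a constant $\Theta>0$, defined by a recursion in Proposition~\ref{p.theta}; numerically, $\Theta\approx11.01$. Let $\odd(\nu)$ be the least odd integer greater than $\nu$, and let
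\[
\Diamond_n=\{(u,v)\in\R^2\mid |u|+n|v|\le1\}.
\]

\begin{thm}\label{t.shape}
For every $\kappa\in(0,1)$ there is $c>0$ with the following property. If $0<\beta\le\alpha\le c$ and $\nu:=\Theta^{-1}(\alpha-\beta)e^{\pi/(2\alpha)}\le c/\alpha$, then
\[
(1-\kappa)\,\Diamond_{\odd((1+\kappa)\nu)}\ \subseteq\ \frac1{2\alpha^2}\,\rho(\Fab)\ \subseteq\ (1+\kappa)\,\Diamond_{\odd((1-\kappa)\nu)} .
\]
\end{thm}

So, as one leaves the diagonal, the maximal vertical speed falls in steps through the asymptotic values $2\alpha^2,\,2\alpha^2/3,\,2\alpha^2/5,\dots$, with transitions at $\nu=1,3,5,\dots$ On the diagonal, the rescaled rotation set converges to the square $\Diamond_1$. It is shown in \cite{JKT}, with computer assistance, that $\rho(F_{\alpha,\alpha})=\frac12\Diamond_1$ for $\alpha$ slightly larger than $1/2$. Such exact mode-locking recurs infinitely often.

\begin{thm}\label{t.locking}
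For every sufficiently large even integer $N$, there is an open interval of values of $\alpha$ on which $\rho(F_{\alpha,\alpha})=\frac1N\Diamond_1$.
\end{thm}

The proofs rest on an asymptotic formula for the splitting of separatrices. On the diagonal, the model is equivalent to the fourfold web map, whose exponentially thin chaotic web was described heuristically by Zaslavskii et al.\ \cite{Z}. Ajisaka and Tasaki \cite{AT} computed the splitting for the Harper map by formal asymptotics. In particular, they derived the inner equation \eqref{e.inner} and evaluated its Stokes constant numerically (their $A_1\approx0.27893$ is $\Theta/4\pi^2$). Rigorous splitting formulas are known for the standard map \cite{Ge}, for generalised standard maps \cite{BGM}, and for a discretised logistic equation that resembles our \eqref{e.diff} \cite{Se}. We give a complete proof of the formula needed here. It follows Lazutkin's strategy of continuation to complex time (see \cite{Ge}), and it shows $\Theta\ne0$ by a positivity argument in the Borel plane, in the spirit of \cite{GS}. We then use a separatrix map, a classical device (see \cite{Ch}). The mechanism which makes the cusp wider than the splitting, by a factor of order $1/\alpha$, is known from the work of Lazutkin \cite{La} and Treschev \cite{Tr} on the width of chaotic layers.

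Section~\ref{s.prelim} lists the results we quote and fixes coordinates. The splitting is computed in Section~\ref{s.split}, and the separatrix map is constructed in Section~\ref{s.sep}. Theorems~\ref{t.shape} and~\ref{t.locking} are proved in Section~\ref{s.inside}, and Theorem~\ref{t.width} in Section~\ref{s.width}. Section~\ref{s.questions} says what remains open. The appendix contains the proof of a uniform normal form.

\section{Preliminaries}\label{s.prelim}

\subsection{Rotation sets}

The set $\rho(\Fab)$ is compact and convex, and each of its extremal points is the rotation vector $\lim_n(\Fab^n(z)-z)/n$ of some point $z$ \cite{MZ89}. The set $\cN$ is open \cite{MZ91}. From \cite[Section~3.1, Corollary~1.6 and Theorem~1.7]{JKT} we use the following.

\begin{thm}\label{t.JKT}
\emph{(a)} The set $\rho(\Fab)$ is symmetric with respect to both axes. If $\alpha=\beta$, it is also symmetric with respect to the diagonal.

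\emph{(b)} $(\alpha,\alpha)\in\cN$ for all $\alpha\neq0$.

\emph{(c)} The function $\alpha_0$ has a positive lower bound on each compact subset of $[0,1)$.
\end{thm}

\subsection{Invariant curves}

We need Moser's twist theorem in the following form \cite[\S\S32--34]{SM}.

\begin{thm}\label{t.KAM}
For each $r>0$ there is $\eta>0$ such that the following holds for all $\omega\in\R$ and $\gamma\in(0,1]$. Let $f,g$ be real-analytic functions of $(\varphi,u)$, $1$-periodic in $\varphi$, which are holomorphic and bounded by $\eta$ on the complex $r$-neighbourhood of $\R\times[0,1]$. Suppose that every closed graph over $\varphi\in\R/\Z$ meets its image under
\[
(\varphi,u)\mapsto(\varphi+\omega+\gamma(u+f),\ u+\gamma g).
\]
Then this map has an invariant analytic graph in $\R/\Z\times[0,1]$.
\end{thm}

\subsection{Coordinates and symmetries}

For $0<\beta\le\alpha$, define $h=2\tau>0$ and $\mu\ge0$ by
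\[
a:=2\pi\alpha=2e^{\mu}\sinh\tau,\qquad b:=2\pi\beta=2e^{-\mu}\sinh\tau .
\]
In the coordinates $(X,Y)=2\pi(x,y)$, the map $\Fab$ becomes
\[
F(X,Y)=(X+a\sin Y',Y'),\qquad Y'=Y+b\sin X .
\]
The origin is a saddle with eigenvalues $e^{\pm h}$. Moreover,
\[
F=\mathrm{id}+h\,(\partial_YH_\mu,-\partial_XH_\mu)+O(h^2),\qquad H_\mu=e^{-\mu}\cos X-e^{\mu}\cos Y .
\]
The map $F$ commutes with the two glide reflections
\[
\sigma_\pm(X,Y)=(\pi\pm X,\ \pi\mp Y),
\]
and $H_\mu\circ\sigma_\pm=-H_\mu$. The group $\Gamma$ generated by $\sigma_\pm$ contains $-\mathrm{id}=\sigma_+^{-1}\sigma_-$, as well as the translations $\sigma_+^2$ and $\sigma_-^2$ by $(2\pi,0)$ and $(0,2\pi)$. We also have $(\sigma_+\sigma_-)^2=\mathrm{id}$.

From now on $h$ is small. Constants $C$ and the symbols $O$ and $o$ refer to $h\to0$, uniformly in the other variables. We put
\[
\eps=h^{-1}e^{-\pi^2/h},\qquad \eps_y=\eps\,e^{2\pi|y|/h}.
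\]

\section{Splitting of separatrices on the diagonal}\label{s.split}

In this section $\mu=0$. If $z$ solves
\begin{equation}\label{e.diff}
z(t+\tau)-z(t-\tau)=a\sin z(t),
\end{equation}
then the curve $\gamma(t)=(z(t),z(t-\tau))$ satisfies $F(\gamma(t))=\gamma(t+h)$. The limit equation $\dot z=\sin z$ has the solution $z_0(t)=2\arctan e^t$.

\subsection{The unstable solution}

Let $p(t)=\cosh t$. For large $R$, let $\Omega_R$ be the half-plane $\Re t<5h$ minus the closed squares of side $2Rh$ centred at the zeros of $p$. Here $h$ is small depending on $R$. Until $R$ is fixed, constants that depend on it are written $C_R$.

The domain $\Omega_R$ is invariant under translations to the left. The function $z_0$ continues to it along horizontal lines, with $z_0(t+i\pi)=-z_0(t)$ and
\[
\sin z_0=\frac1p,\qquad\cos z_0=-\tanh t,\qquad z_0(t+\tau)-z_0(t-\tau)=2\arctan\frac a{2p(t)} .
\]
On $\Omega_R$ we have $|p|\ge Rh/2$, and $|p|$ changes by a bounded factor over distances up to $5h$. The identity $|p(x+iy)|^2=\sinh^2x+\cos^2y$ gives
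\[
|p(t-u)|^2\ge|p(t)|^2+u^2\max(1,|p(t)|)^2\qquad(\Re t\le0\le u).
\]
Therefore
\begin{equation}\label{e.sum}
\sum_{j\ge0}|p(t-j\tau)|^{-k}\le \frac Ch\,\frac{\min(1,|p(t)|)}{|p(t)|^{k}}\qquad(t\in\Omega_R,\ k=2,4).
\end{equation}

The linearisation of \eqref{e.diff} at $z_0$ is
\[
Lf(t)=f(t+\tau)-f(t-\tau)+a\tanh t\,f(t).
\]
To invert it, define
\[
q(t)=\frac1{p(t)}-p(t)\sum_{j\ge0}(-1)^j\Big(\frac1{p(t-j\tau)}-\frac1{p(t-j\tau-\tau)}\Big)^2 .
\]
The squares in this sum are $O(h^2(|p|^{-2}+|p|^{-4}))$, so \eqref{e.sum} gives
\begin{equation}\label{e.q}
pq=1+O(h+h/|p|).
\end{equation}
For any function $f$, put
\[
P_f(t)=p(t-\tau)f(t)+p(t)f(t-\tau),\qquad Q_f(t)=q(t-\tau)f(t)-q(t)f(t-\tau).
\]
The definition of $q$ is such that $P_q=2$. We then have
\begin{gather}
P_f(t+\tau)-P_f(t)=p(t)Lf(t),\qquad Q_f(t+\tau)+Q_f(t)=q(t)Lf(t),\label{e.PQ}\\
2f(t)=q(t)P_f(t)+p(t)Q_f(t),\qquad 2f(t-\tau)=q(t-\tau)P_f(t)-p(t-\tau)Q_f(t).\label{e.recover}
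\end{gather}
Indeed, the first identity follows from $p(t+\tau)-p(t-\tau)=a\sinh t$. It shows that $Lq=0$, and the other three follow by expanding.

\begin{lem}\label{l.outer}
For large $R$ and small $h$, equation \eqref{e.diff} has an entire solution $z$ with $z(0)=\pi/2$, which is an odd real power series in $e^t$ with leading coefficient $2+O(h^2)$, and which satisfies
\[
|z-z_0|\le Ch^2|p|^{-2}\qquad\text{on }\ \Omega_R\cap\{-1\le\Re t\le4h\}.
\]
\end{lem}

\begin{proof}
For $\zeta=z-z_0$, equation \eqref{e.diff} reads
\begin{equation}\label{e.zeta}
L\zeta=\cR(\zeta):=\frac ap\cos\zeta-2\arctan\frac a{2p}-a\tanh t\,(\sin\zeta-\zeta).
\end{equation}
A right inverse of $L$ is
\[
\cK f(t)=\frac12\sum_{j\ge1}\big(q(t)p(t-j\tau)-(-1)^jp(t)q(t-j\tau)\big)f(t-j\tau).
\]
To see this, fix $t-j\tau$. The kernel then solves the homogeneous equation as a function of $j$, and takes the values $0$ and $1$ at $j=0$ and $j=1$.

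Let $\|f\|_k=\sup_{\Omega_R}|p|^k|f|$. By \eqref{e.sum} and \eqref{e.q}, $\|\cK f\|_2\le Ch^{-1}\|f\|_3$. Since $\|\cR(0)\|_3\le Ch^3$, we get $\|\cK\cR(0)\|_2\le Mh^2$ with $M$ independent of $R$. On the ball $\|\zeta\|_2\le2Mh^2$ we have $|\zeta|\le8M/R^2$ and $|p\zeta|\le1$, so
\[
|p\,\partial_\zeta\cR|\le Ch\big(|\zeta|+(1+|p|)|\zeta|^2\big)\le Ch/R^2 .
\]
Hence, for large $R$, the map $\cK\cR$ is a contraction of this ball of holomorphic functions. Its fixed point is real on the real axis and $i\pi$-antiperiodic, since $\cK\cR$ preserves these properties. Thus $z=z_0+\zeta=2e^t+\dots$ is an odd real power series in $e^t$, and \eqref{e.diff} extends it to an entire function.

Finally, $z(t_0)=\pi/2$ for some real $t_0=O(h^2)$. We replace $z$ by $z(\cdot+t_0)$ and $R$ by $R+1$. This adds $O(h^2/|p|)$ to the error, which is $O(h^2/|p|^2)$ for $\Re t\ge-1$.
\end{proof}

\subsection{The distance between the separatrices}

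The function $z^s(t)=\pi-z(-t)$ also solves \eqref{e.diff}. It parametrises a stable separatrix of the saddle $(\pi,\pi)$. Put
\[
D=z-z^s,\quad P=P_D,\quad Q=Q_D,\qquad y=\Im t,\quad d=\frac\pi2-|y|,\quad y_*=\frac\pi2-Rh .
\]
On the rectangle $|\Re t|\le4h$, $|y|\le y_*$, the quantities $|p|$ and $d$ are comparable. Both $z$ and $z^s$ are within $Ch^2/d^2$ of $z_0$ there, because $z_0(t)=\pi-z_0(-t)$. Since $LD=a(\sin z-\sin z^s-D\cos z_0)$, we obtain
\begin{equation}\label{e.LD}
|D|\le C,\qquad |LD|\le C(h/d)^3|D|,\qquad D(0)=0 .
\end{equation}
By \eqref{e.PQ}, $P$ is almost $\tau$-periodic and $Q$ is almost $\tau$-antiperiodic. The next lemma turns this into exponential decay.

\begin{lem}\label{l.strip}
Let $f$ be holomorphic near the rectangle $|\Re t|\le\tau$, $y_1\le\Im t\le y_2$. Let $m_j$ be the maximum of $|f|$ on the side $\Im t=y_j$, and let
\[
f^\pm(v)=\max_{-\tau\le x\le0}|f(x+iv+\tau)\pm f(x+iv)| .
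\]
Let $t=x+iy$ with $|x|\le\tau/2$ and $y,y_0\in[y_1+h,y_2-h]$, and let $J$ be the interval between $y_0$ and $y$. Then
\begin{align}
|f(t)|&\le C\sum_{j=1,2}m_je^{-2\pi|y_j-y|/h}+\frac Ch\int_{y_1}^{y_2}f^+(v)e^{-2\pi|v-y|/h}\,dv,\label{e.anti}\\
|f(t)-f(iy_0)|&\le C\sum_{j=1,2}m_je^{-4\pi\dist(y_j,J)/h}+\frac Ch\int_{y_1}^{y_2}f^-(v)e^{-4\pi\dist(v,J)/h}\,dv.\label{e.per}
\end{align}
\end{lem}

\begin{proof}
Integrate $f(t')$ against the kernels
\[
\frac{\pi/\tau}{\sin(\pi(t'-t)/\tau)}\qquad\text{and}\qquad\frac\pi\tau\Big(\cot\frac{\pi(t'-t)}\tau-\cot\frac{\pi(t'-iy_0)}\tau\Big)
\]
around the subrectangles $|\Re t'-x|\le\tau/2$ and $|\Re t'-x/2|\le\tau/2$, respectively. The residues give $f(t)$ and $f(t)-f(iy_0)$. The poles are at distance at least $\tau/4$ from the contours, so the kernels are bounded there by $C/h$ times the stated exponentials. The first kernel is $\tau$-antiperiodic and the second is $\tau$-periodic. Hence the two vertical sides combine into the integral terms.
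\end{proof}

\begin{prop}\label{p.split}
If $R$ is a large enough constant, then $|D|\le Cd\,\eps_y$ for $|\Re t|\le2h$ and $|y|\le y_*$. Moreover, there are bounded numbers $\theta_h\in\C$ such that, for $\sqrt h\le y\le y_*-h$,
\begin{align}
Q(t)&=\eps\,e^{-2\pi it/h}\big(\theta_h+O(h^2/d^2)\big)&&(|\Re t|\le\tau),\label{e.Qas}\\
2D(t)&=p(t)\,\eps\,e^{-2\pi it/h}\big(\theta_h+O(h^2/d^2)\big)&&(\Re t=0).\label{e.Das}
\end{align}
\end{prop}

\begin{proof}
Let $M$ be the least number such that $|D|\le Md\,\eps_y$ for $-3\tau/2\le\Re t\le\tau/2$ and $|y|\le y_*$. By \eqref{e.PQ} and \eqref{e.LD},
\[
Q^+(y)\le CM(h/d)^3\eps_y,\qquad P^-(y)\le CMR^{-1}h^2\eps_y .
\]
We claim that, for $|\Re t|\le\tau/2$ and $|y|\le y_*$,
\begin{equation}\label{e.boot}
|Q(t)|\le(C_R+CM/R)\,\eps_y,\qquad|P(t)-P(0)|\le(C_R+CM/R)\,(h^2\eps_y+\eps).
\end{equation}
Note that $\eps_y=h^{-1}e^{-2\pi d/h}$. So in the end zones $d\le(R+1)h$, the bound $|D|\le C$ gives $|Q|\le C_R\eps_y$ and $|P|\le C_Rh^2\eps_y$. Outside these zones, \eqref{e.boot} follows from Lemma~\ref{l.strip} on $[-y_*,y_*]$ with $y_0=0$, because
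\[
\eps_ve^{-2\pi|v-y|/h}\le\eps_y,\qquad\frac1h\int_{-y_*}^{y_*}\Big(\frac hd\Big)^3dy\le\frac1{R^2},\qquad\eps_ve^{-4\pi\dist(v,J)/h}\le\eps_ye^{-2\pi||v|-|y||/h}.
\]
Since $D(0)=0$, \eqref{e.recover} gives $|P(0)|\le C|Q(0)|$. This proves \eqref{e.boot} in the end zones too, and shows that $P(t)$ itself satisfies the second bound.

The function $d^2e^{-2\pi d/h}$ decreases for $d\ge h$, so $\eps\le d^2\eps_y$. Also $h\le d$. Inserting \eqref{e.boot} into \eqref{e.recover} therefore gives $M\le C_R+CM/R$. We fix $R$ so large that $M\le2C_R$. Finitely many uses of \eqref{e.LD} extend the bound on $D$ to $|\Re t|\le2h$.

Now let $k(t)=\eps^{-1}e^{2\pi it/h}Q(t)$ for $0\le y\le y_*$. This function is bounded, and $|k(t+\tau)-k(t)|\le C(h/d)^3$. Put $\theta_h=k(i\sqrt h)$. By \eqref{e.per} on $[0,y_*]$ with $y_0=\sqrt h$,
\[
|k(t)-\theta_h|\le Ce^{-4\pi/\sqrt h}+Ce^{-4\pi d/h}+C(h/d)^2\le C(h/d)^2 .
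\]
This is \eqref{e.Qas} for $|\Re t|\le\tau/2$, and one shift by $\tau$ gives the full range. Finally, \eqref{e.Das} follows from \eqref{e.recover}, since $|P|\le Ch^2\eps_y$ for $y\ge\sqrt h$.
\end{proof}

\subsection{The constant $\Theta$}

Consider even formal power series $U=\sum U_n\xi^n$ and $G=\sum G_n\xi^n$ with
\begin{equation}\label{e.borel}
U_0=1,\qquad G(\xi)=\frac{\xi/2}{\sin(\xi/2)}\,U(\xi),\qquad\xi\,U(\xi)=\int_0^\xi G(v)U(\xi-v)\,dv .
\end{equation}
The last equation says that $U_n=\sum_j\frac{j!\,(n-j)!}{(n+1)!}G_jU_{n-j}$. On the right, $U_n$ occurs with the coefficient $2/(n+1)$, which is less than $1$ for $n\ge2$. So \eqref{e.borel} determines $U$ and $G$ recursively.

For even $n\ge2$, the $n$-th coefficient of $(\xi/2)/\sin(\xi/2)$ is
\[
2(2\pi)^{-n}\sum_{k\ge1}(-1)^{k-1}k^{-n}\ \ge\ (2\pi)^{-n}.
\]
By induction all $U_n$ are non-negative, and hence
\begin{equation}\label{e.positive}
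G_n\ge(2\pi)^{-n}\qquad\text{for all even }n .
\end{equation}

\begin{prop}\label{p.theta}
The limit $\Theta=\lim(2\pi)^{n+1}G_n/n$, taken over even $n$, exists and is positive. Moreover, $\theta_h\to-2\pi\Theta$ as $h\to0$.
\end{prop}

\begin{proof}
Let $\chi_h(s)=-i(z-z_0)(i\pi/2+hs)$. By Lemma~\ref{l.outer} and Montel's theorem, every sequence $h\to0$ has a subsequence along which $\theta_h\to\theta$ and $\chi_h\to\chi$, locally uniformly on $\{\Re s<4,\ |s|>2R\}$. We have $|\chi|\le C|s|^{-2}$, and \eqref{e.zeta} becomes
\begin{equation}\label{e.inner}
\chi(s+\tfrac12)-\chi(s-\tfrac12)=\log\frac{s+1/2}{s-1/2}-\frac{e^{\chi(s)}}s .
\end{equation}
By $i\pi$-antiperiodicity, $D(i\pi/2+hs)=i(\chi_h(s)-\chi_h(-s))$. So \eqref{e.Das} gives
\begin{equation}\label{e.jump}
\chi(s)-\chi(-s)=\tfrac12se^{-2\pi is}\big(\theta+O(|s|^{-2})\big)\qquad(s\to-i\infty).
\end{equation}

Let $\cC$ be the contour that runs up the imaginary axis and passes to the left of the origin along $|s|=3R$. For $s$ to the left of $\cC$, Cauchy's formula gives
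\[
\chi(s)=\frac1{2\pi i}\int_\cC\chi(s')\,\frac{2s'}{s'^2-s^2}\,ds' .
\]
The kernel is odd in $s'$, so the two rays combine into one integral of the exponentially decaying function \eqref{e.jump}. Expanding the kernel in powers of $1/s$, we find that $\chi$ has an asymptotic expansion $\sum\chi^{(n)}s^{-n}$, over even $n\ge2$, in the sector $|\arg(-s)|\le\pi/4$. Its coefficients are
\begin{equation}\label{e.coeff}
\begin{split}
\chi^{(n)}&=-\frac{i^n}{2\pi}\int_{3R}^\infty v^ne^{-2\pi v}\big(\theta+O(v^{-2})\big)\,dv+O((3R)^n)\\
&=-\frac{i^n\,n!}{(2\pi)^{n+2}}\big(\theta+O(n^{-2})\big).
\end{split}
\end{equation}

This expansion solves \eqref{e.inner} formally. Hence the formal series $u=e^\chi/s$ and $g=1/s-\chi'$ satisfy
\[
u'=-gu,\qquad u(s)=\int_{-1/2}^{1/2}g(s+v)\,dv .
\]
Apply the Borel transform $s^{-n-1}\mapsto(i\xi)^n/n!$. It turns differentiation into multiplication by $-i\xi$, and a product into $i$ times a convolution. So the transforms of $u$ and $g$ satisfy \eqref{e.borel}, and they are $U$ and $G$. By \eqref{e.coeff},
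\[
G_n=\frac{i^nn\chi^{(n)}}{n!}=-\frac n{(2\pi)^{n+2}}\big(\theta+O(n^{-2})\big).
\]
Thus $\Theta$ exists, and $\theta=-2\pi\Theta$ does not depend on the subsequence. If $\theta$ were zero, we would have $(2\pi)^nG_n=O(1/n)$, contrary to \eqref{e.positive}.
\end{proof}

\section{The separatrix map}\label{s.sep}

\subsection{Time and energy coordinates}

We now allow $\mu\ne0$. We use the Birkhoff--Moser normal form at the saddle \cite{Mo}. Its uniformity for maps close to the identity is known from \cite{FS}. Since we also need the dependence on $\mu$, a proof is given in the appendix.

\begin{lem}\label{l.normal}
For small $h>0$ there are real-analytic maps $\Psi(\xi,\eta)$ and $\Lambda(\xi\eta)$, depending on $\mu$ and holomorphic in $(\xi,\eta,\mu)$ on a fixed neighbourhood of $0\in\C^3$, such that
\begin{equation}\label{e.normal}
F\circ\Psi(\xi,\eta)=\Psi\big(e^{h\Lambda(\xi\eta)}\xi,\ e^{-h\Lambda(\xi\eta)}\eta\big),\qquad\Lambda(0)=1 .
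\end{equation}
The map $\Psi$ is odd and has Jacobian $1$. The columns of $D\Psi(0)$ are positive multiples of $(e^{\mu+\tau},1)$ and $(-e^{\mu-\tau},1)$. Both $\Psi$ and $\Lambda$ are continuous in $h$ and converge uniformly as $h\to0$.
\end{lem}

As $F$ is biholomorphic on $\C^2$, equation \eqref{e.normal} extends $\Psi$ to all $(\xi,\eta)$ with $|\xi\eta|$ small. The iterates $F^{\lfloor t/h\rfloor}$ converge to the Hamiltonian flow of $H_\mu$. Hence, for $\mu$ near $0$, the extension still converges as $h\to0$ on a complex neighbourhood of any compact part of the two real axes.

Define the energy $E=\int_0^{\xi\eta}\Lambda$, and regard $I=\xi\eta$ and $\Lambda$ as functions of $E$. In the limit $h=0$, the map $\Psi$ conjugates the Hamiltonian flows of $E$ and $H_\mu$, so
\begin{equation}\label{e.energy}
H_\mu\circ\Psi=E-2\sinh\mu\qquad(h=0).
\end{equation}
Put
\[
\Phi^u(t,E)=\Psi\big(c_ue^{\Lambda t},\,Ie^{-\Lambda t}/c_u\big),\qquad\Phi^s(t,E)=\Psi\big(Ie^{\Lambda t}/c_s,\,c_se^{-\Lambda t}\big).
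\]
Both maps have Jacobian $1$ and carry the shift $t\mapsto t+h$ to $F$. A parametrisation of a separatrix with the latter property, given by a power series in $e^{\pm t}$, is determined by its leading coefficient. So we can choose $c_u,c_s>0$, depending only on $h$ and with positive limits, such that for $\mu=0$
\begin{equation}\label{e.match}
\Phi^u(t,0)=(z(t),z(t-\tau)),\qquad\sigma_+\Phi^s(t,0)=(z^s(t),z^s(t-\tau)).
\end{equation}
Since $\Psi$ is odd, for real $E\ne0$ we have
\begin{equation}\label{e.passage}
\Phi^s(t,E)=\sgn(E)\,\Phi^u(t-T(E),E),\qquad T(E)=\frac1\Lambda\log\frac{c_uc_s}{|I|}.
\end{equation}
The passage time $T$ satisfies
\begin{equation}\label{e.T}
T(E)=\log\frac{c_uc_s}{|E|}+O\big(|E\log|E||\big),\qquad T'(E)=-\frac1E+O\big(|\log|E||\big).
\end{equation}
The second estimate also holds for the holomorphic extension of $T$ to $\Re E>0$.

In the limit $h=\mu=0$, both $\Phi^u$ and $\sigma_+\Phi^s$ send $(0,0)$ to $(\pi/2,\pi/2)$. So the gluing map
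\[
\cG=(\sigma_+\Phi^s)^{-1}\circ\Phi^u:\ (t,E)\mapsto(\bar t,E')
\]
is defined on a fixed complex neighbourhood of $(t,E,\mu)=0$. It has Jacobian $-1$ and commutes with the shift by $h$. Hence, for some small fixed $r>0$, the functions $\bar t-t$ and $E'$ extend to $h$-periodic, holomorphic and uniformly bounded functions on $|\Im t|,|E|,|\mu|<3r$.

\begin{prop}\label{p.glue}
Let $A=4\pi\Theta\eps$. For $0\le\mu\le r$, $|E|\le r$ and $|\Im t|\le3h$,
\begin{align}
\bar t&=t+B(E)+O(h^2),\label{e.tbar}\\
E'&=w-E+\psi(t)+O\big(h^2(|E|+w)\big).\label{e.Eprime}
\end{align}
Here $B$ and $B'$ are bounded, $w=(4+o(1))\sinh\mu$ does not depend on $(t,E)$, and
\begin{equation}\label{e.psi}
\psi(t)=-A\big(\cos(2\pi t/h)+o(1)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $B$ and $\bar E(E,\mu)$ be the means of $\bar t-t$ and $E'$ over a period in $t$. By the decay of Fourier coefficients, these functions differ from their means by $O(e^{-r/h})$ on $|\Im t|,|E|,|\mu|\le r$, and the same holds for their first derivatives. This gives \eqref{e.tbar}. Since the Jacobian is $-1$, it also gives $\partial_EE'=-1+O(h^2)$. Hence \eqref{e.Eprime} holds, with error $O(h^2(|E|+\mu))$, for
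\[
\psi(t)=E'\big|_{E=\mu=0},\qquad w=\bar E(0,\mu)-\bar E(0,0).
\]
By \eqref{e.energy}, $\bar E(0,\mu)\to4\sinh\mu$ uniformly for complex $\mu$. Cauchy's estimate then gives the formula for $w$.

It remains to compute $\psi$. Let $\mu=0$, $|\Re t|\le\tau$ and $|y|\le r$. By \eqref{e.match}, $\psi(t)$ is the value at $\Phi^u(t,0)$ of the energy coordinate of the chart $\sigma_+\Phi^s$. This coordinate vanishes on the curve $\gamma^s(t)=\sigma_+\Phi^s(t,0)$. The chart has Jacobian $-1$, so the differential of the coordinate there is $-\det(\dot\gamma^s(t),\cdot)$. Moreover,
\[
\Phi^u(t,0)-\gamma^s(t)=(D(t),D(t-\tau))=O(\eps_y)=o(1),
\]
and $\dot z^s=q+o(1)$. Taylor's formula gives
\[
\psi(t)=\dot z^s(t-\tau)D(t)-\dot z^s(t)D(t-\tau)+O(\eps_y^2)=Q(t)+o(\eps_y).
\]

Write $\psi=\sum_k\psi_ke^{-2\pi ikt/h}$, where $\psi_{-k}=\overline{\psi_k}$. On the real axis, $Q(t)+Q(t+\tau)=O(h^3\eps)$, so $\psi_0=o(\eps)$. We compute the other coefficients on the line $y=r$. By \eqref{e.Qas} and Proposition~\ref{p.theta},
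\[
\psi_1=(-2\pi\Theta+o(1))\,\eps,\qquad|\psi_k|\le C\eps\,e^{-2\pi(k-1)r/h}\quad(k\ge2).
\]
This proves \eqref{e.psi}.
\end{proof}

For real $(t,E)$ with $E'\neq0$, the \emph{separatrix map} is
\[
\cS(t,E)=(\bar t-T(E'),\,E').
\]
By \eqref{e.passage}, it satisfies
\begin{equation}\label{e.semi}
\Phi^u=\sigma_{\sgn E'}\circ\Phi^u\circ\cS .
\end{equation}

\subsection{Orbits and lattice paths}\label{s.paths}

By an \emph{$\cS$-orbit} we mean an infinite sequence $(t_k,E_k)=\cS^k(t_0,E_0)$, $k\ge0$, with $|E_k|\le r$. Reducing $r$ if necessary, we have
\begin{equation}\label{e.time}
t_{k-1}-t_k=-\log|E_k|+O(1)\ \ge\ 1 .
\end{equation}
Put $s_k=\sgn E_k$, $g_k=\sigma_{s_1}\cdots\sigma_{s_k}$ and $V_k=g_k(0)/\pi\in\Z^2$. The points $V_k$ form a path that starts at the origin with the step $(1,1)$. At $V_k$, the sign $s_k=+$ reverses the vertical component of the step, and $s_k=-$ reverses the horizontal one. Thus the path passes from one strip $\R\times[j,j+1]$ to an adjacent one exactly at the minus signs. It runs to the right in the strips with $j$ even, and to the left in the others.

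\begin{lem}\label{l.coding}
Let $h$ and $\mu$ be small. For every $\cS$-orbit, all limit points of the sequence $hV_k/(2|t_k|)$ belong to $\rho(\Fab)$. Conversely, every non-zero extremal point of $\rho(\Fab)$ is the limit of such a sequence, up to the signs of its coordinates.
\end{lem}

\begin{proof}
Let $Z=\Phi^u(t_0,E_0)$ and $n_k=\lceil-t_k/h\rceil$. By \eqref{e.semi},
\begin{equation}\label{e.orbit}
F^{n_k}(Z)=g_k\Phi^u(t_k+n_kh,E_k)=\pi V_k+O(1).
\end{equation}
This proves the first claim.

The set $\{H_0=0\}$ is the $\Gamma$-orbit of the segment from $(0,0)$ to $(\pi,\pi)$, and it cuts the plane into squares. In each square, the frequency of the flow of $H_0$ tends to zero at the boundary. So there is an annulus of closed orbits in $\{0<|H_0|<r/2\}$ on which the frequency has non-zero derivative. In angle and frequency coordinates on this annulus, Theorem~\ref{t.KAM} applies to $F$, with $\gamma$ proportional to $h$ and $f,g=O(h+\mu)$. The intersection property holds because $F$ preserves area. The resulting invariant curves bound invariant discs. Hence every unbounded orbit of $F$ stays in $\{|H_0|<r/2\}$.

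A non-zero extremal point is the rotation vector of an unbounded orbit. This orbit comes within $O(h)$ of $\{H_0=0\}$. By \eqref{e.match} and the convergence of $\Psi$, it contains a point $g\Psi(\xi,\eta)$ with $g\in\Gamma$, where $\xi\eta\to0$ as $h,\mu\to0$. The orbit does not converge to a fixed point, so $\xi\neq0$. As $\Psi$ is odd, we may assume $\xi>0$, and the point is $g\Phi^u(t_0,E_0)$.

For the same reason, no $E_k$ with $k\ge1$ vanishes. Also, $|H_0|$ is $\Gamma$-invariant. So if $|E_k|\le r$, then \eqref{e.energy} and \eqref{e.orbit} give $|E_k|\le2r/3$, and \eqref{e.Eprime} gives $|E_{k+1}|\le r$. We therefore obtain an $\cS$-orbit. The second claim follows from \eqref{e.orbit}, since the linear part of $g$ only changes signs of coordinates.
\end{proof}

\section{Inside the cusp}\label{s.inside}

Fix $\kappa\in(0,1/2]$. In this section $h$ is small depending on $\kappa$, and
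\begin{equation}\label{e.inside}
0\le w\le\frac{\kappa A}{10h}.
\end{equation}

\subsection{Asymptotic shape: Proof of Theorem~\ref{t.shape}}

Under \eqref{e.inside}, the twist of $\cS$ is so strong that the phase of each kick $\psi(t_k)$ can be chosen almost freely.

\begin{lem}\label{l.shadow}
Let $(e_k)_{k\ge0}$ be real numbers with
\[
0<|e_k|\le\frac{\kappa A}{5h},\qquad|e_k+e_{k+1}-w|\le(1-\kappa)A .
\]
Then there is an $\cS$-orbit with $|E_k-e_k|\le2h|e_k|$ for all $k$.
\end{lem}

\begin{proof}
Let $J_k$ be the closed interval with centre $e_k$ and radius $2h|e_k|\le2\kappa A/5$. Call a compact path in $\R\times J_k$ \emph{$k$-admissible} if its $t$-projection has length exactly $h$.

By \eqref{e.Eprime} and \eqref{e.psi}, the values of $E'$ along such a path cover the interval with centre $w-e_k$ and radius $(1-2\kappa/5-o(1))A$. The interval $J_{k+1}$ lies within $(1-3\kappa/5)A$ of this centre. So there is a subpath along which $E'$ stays in $J_{k+1}$ and goes from one end of it to the other.

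Between the endpoints of this subpath, $T(E')$ changes by $(4+o(1))h$, by \eqref{e.T}, while $\bar t$ changes by at most $(1+o(1))h$. Its image under $\cS$ therefore contains a $(k+1)$-admissible path. Starting from a horizontal segment, we obtain a nested sequence of compact intervals. A point of their intersection has the required orbit.
\end{proof}

\begin{prop}\label{p.lower}
Let $n=\odd((1+3\kappa)w/A)$. Then $\rho(\Fab)\supseteq(1-o(1))\dfrac{h^2}{2\pi^2}\,\Diamond_n$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{l.shadow} to two sequences. The first is the constant sequence $e_k=w/2+A/4$. All signs are positive, so $V_k/k\to(1,0)$.

For the second, let $\Delta=(w+2hA)/n$. Then $\Delta\le A/(1+3\kappa)+2hA\le(1-\kappa)A$. For $0\le k\le n$ put
\[
e_k=\begin{cases}k\Delta-hA,&k\text{ even},\\(n-k)\Delta-hA,&k\text{ odd}.\end{cases}
\]
We have $e_0=e_n=-hA$, and we extend the sequence with period $n$. It satisfies $|e_k+e_{k+1}-w|=\Delta$. If $n\ge3$, then $n\le3(n-2)\le8w/A$, so $e_k\ge2\Delta-hA\ge hA$ for $0<k<n$. Thus the minus signs occur exactly at the multiples of $n$. The path crosses one strip every $n$ steps, and $V_k/k\to(0,1/n)$.

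In both cases $hA\le|e_k|\le w+A$. By \eqref{e.time}, $t_{k-1}-t_k=(1+o(1))\pi^2/h$ for all $k$. The claim follows from Lemma~\ref{l.coding}, Theorem~\ref{t.JKT}(a) and convexity.
\end{proof}

\begin{prop}\label{p.upper}
Let $n=\odd((1-\kappa)w/A)$. Then $\rho(\Fab)\subseteq(1+o(1))\dfrac{h^2}{2\pi^2}\,\Diamond_n$.
\end{prop}

\begin{proof}
Consider any $\cS$-orbit. If $s_j=s_{j+1}$, then $|E_j|+|E_{j+1}|=|E_j+E_{j+1}|$. So \eqref{e.Eprime} and \eqref{e.inside} give
\begin{equation}\label{e.slow}
s_j=s_{j+1}\quad\Longrightarrow\quad|E_i|\le CA/h\ \text{ for }|i-j|\le5 .
\end{equation}

\emph{Crossing a strip takes at least $n$ steps.} Suppose that $s_j$ and $s_{j+l}$ are consecutive minus signs. The path crosses a strip between them exactly when $l$ is odd. In that case \eqref{e.slow} applies to all of $E_j,\dots,E_{j+l}$, so $|E_i+E_{i+1}-w|\le(1+o(1))A$ for $j\le i<j+l$. Taking the alternating sum gives
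\[
w<|E_j+E_{j+l}-w|\le(1+o(1))\,lA .
\]
Hence $l\ge n$.

\emph{Removing loops.} In the word $s_1\dots s_k$, replace a block ${-}{+}{-}{+}{-}$ by a single minus sign, and repeat this as long as possible. Since $(\sigma_+\sigma_-)^2=\mathrm{id}$, the endpoint $V_k=(V_k^1,V_k^2)$ does not change. The odd gaps between consecutive minus signs do not change either. Let $k'$ be the length of the reduced word.

The reduced path crosses at least $|V_k^2|-2$ consecutive strips between minus signs. So it makes at least $n(|V_k^2|-3)/2$ steps in each horizontal direction, and
\begin{equation}\label{e.length}
|V_k^1|+n|V_k^2|\le k'+3n .
\end{equation}

The reduction shortens each maximal alternating block of signs to at most five letters. In the original word, the bound \eqref{e.slow} holds at the first five indices of each such block, except possibly the first block. So at least $k'-5$ indices $i\le k$ satisfy $|E_i|\le CA/h$. By \eqref{e.time},
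\[
t_0-t_k\ge(1-o(1))(k'-5)\,\pi^2/h .
\]
Now combine this with \eqref{e.length}, let $k\to\infty$, and apply Lemma~\ref{l.coding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.shape}]
If $\nu\le c/\alpha$ and $\alpha$ is small, then $\mu$ is exponentially small and $h=2\pi\alpha+O(\alpha^3)$. Hence
\[
\frac{h^2}{2\pi^2}=(1+o(1))\,2\alpha^2,\qquad w=(2+o(1))\frac{\alpha-\beta}\alpha,\qquad A=(2+o(1))\frac\Theta\alpha\,e^{-\pi/(2\alpha)} .
\]
In particular $w/A=(1+o(1))\nu$, and \eqref{e.inside} holds when $c$ is small. The theorem follows from Propositions~\ref{p.lower} and~\ref{p.upper}, applied with $\kappa/4$ in place of $\kappa$.
\end{proof}

\subsection{Mode-locking: Proof of Theorem~\ref{t.locking}}

Let $\mu=0$, so that $w=0$. Put $A_*=\max_\R|\psi|=(1+o(1))A$ and $T_0=\log(c_uc_s)-B(0)$. By \eqref{e.T} and Proposition~\ref{p.glue},
\begin{equation}\label{e.fine}
t_{k-1}-t_k=T_0-\log|E_k|+O(h^2)\qquad\text{if }E_k=O(A).
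\end{equation}
The function $M(h)=\frac2h\big(T_0-\log(A_*/2)\big)$ is continuous and asymptotic to $2\pi^2/h^2$. So for each large even $N$ there is an open interval of small $h$ on which
\[
N-\tfrac15<M(h)<N-\tfrac1{10}.
\]
We show that $\rho(F_{\alpha,\alpha})=\frac1N\Diamond_1$ on this interval.

\medskip\noindent\textbf{The vertices are attained.}
Choose the sign $s$ so that $s\psi$ takes the value $A_*$. By \eqref{e.T}, for each real $t$ the equation $\bar t(t,E)-T(E)=t-Nh/2$ has a unique small solution $E(t)$ of sign $s$. It is continuous in $t$, and
\[
2|E(t)|=A_*e^{-(N-M)h/2+O(h^2)}\in\big[A_*/2,\ (1-h/30)A_*\big].
\]
Along this curve, $E'-E=\psi(t)-2E(t)+O(h^2A)$ changes sign. At a zero, we have $\cS(t,E)=(t-Nh/2,E)$. By \eqref{e.semi}, the point $Z=\Phi^u(t,E)$ then satisfies $F^N(Z)=\sigma_s^2(Z)$. So the rotation set contains one vertex of $\frac1N\Diamond_1$, and by Theorem~\ref{t.JKT}(a) it contains all four.

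\medskip\noindent\textbf{No orbit is faster.}
Divide an $\cS$-orbit into pairs $(E_{2j-1},E_{2j})$, with durations $l_j=(t_{2j-2}-t_{2j})/h\ge1$. Call a pair \emph{straight} if its two signs agree, and \emph{tight} if in addition $l_j\le N+1$. Define its \emph{excess} as $l_j-N$ if it is straight, and as $l_j$ otherwise. A pair that is not tight has excess at least $1$.

A straight pair has $|E_{2j-1}|+|E_{2j}|\le(1+O(h^2))A_*$. By \eqref{e.fine} and the inequality of arithmetic and geometric means, $l_j\ge M-O(h)$. If the pair is tight, \eqref{e.fine} also gives $|E_{2j-1}E_{2j}|\ge(1-O(h))A_*^2/4$. Both energies then have modulus $(\frac12+o(1))A$.

Suppose that the pairs $j$ and $j+1$ are both tight. Then $\psi(t_{2j})/A$ is within $o(1)$ of $\{0,\pm1\}$, so $t_{2j}/h$ is within $o(1)$ of $\frac14\Z$, by \eqref{e.psi}. Round all these junction times to $\frac14\Z$. This does not change the total duration of a maximal run of tight pairs. After rounding, each pair of the run has duration greater than $N-\frac14$. The inner pairs have durations in $\frac14\Z$, hence at least $N$. So the run has total excess at least $-1$.

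It follows that the first $j$ pairs have total excess at least $-1$. If $m$ of them are straight, this means
\[
(t_0-t_{2j})/h\ge Nm-1 .
\]
On the quantity $x=(X+Y)/\pi$, the maps $\sigma_\pm^2$ act by $x\mapsto x+2$, and the maps $\sigma_\pm\sigma_\mp$ act by $x\mapsto2-x$. Hence $|V_{2j}^1+V_{2j}^2|\le2m+2$. So if $hV_k/(2|t_k|)\to(u,v)$, then $|u+v|\le1/N$. The same argument for the $\cS$-orbit of $(t_1,E_1)$ gives $|u-v|\le1/N$. Lemma~\ref{l.coding} completes the proof.\qed

\section{The width of the cusp: Proof of Theorem~\ref{t.width}}\label{s.width}

It remains to find a barrier to vertical transport when $w$ is a large multiple of $A/h$. The barrier lies in the channel $0<E<w$. The twist of $\cS^2$ degenerates near the middle of this channel, so we work near $E=w/3$.

\begin{prop}\label{p.barrier}
There is $\kappa>0$ such that $(\alpha,\beta)\in\cE$ whenever $h,\mu\in(0,\kappa]$ and $A\le\kappa hw$.
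\end{prop}

\begin{proof}
Put $\kappa'=\kappa\log(1/\kappa)$, and rescale by
\[
t=h\varphi,\qquad E=\tfrac13w+\tfrac23hwu ,
\]
with $(\varphi,u)$ in the complex $1$-neighbourhood of $\R\times[0,1]$. Let $(t',E')$ and $(t'',E'')$ be the first two images under the holomorphic extension of $\cS$. By Proposition~\ref{p.glue} and \eqref{e.T},
\[
E'=\tfrac23w-\tfrac23hw\,(u+O(\kappa)),\qquad t'=t+h\big(\omega_1-u+O(\kappa')\big),
\]
with a real constant $\omega_1$. In particular $|\Im t'|\le3h$, and the same estimates give
\[
E''=\tfrac13w+\tfrac23hw\,(u+O(\kappa)),\qquad t''=t'+h\big(\omega_2+2u+O(\kappa')\big),
\]
with $\omega_2$ real. So $\cS^2$ has the form
\[
(\varphi,u)\mapsto(\varphi+\omega_1+\omega_2+u,\ u)+O(\kappa').
\]

We check the intersection property. For an essential loop $\cC$ in $\R/h\Z\times(-r,r)$, let $\mathcal A(\cC)=\oint_\cC E\,dt$. Since $\cG$ has Jacobian $-1$, the form $\cG^*(E\,dt)+E\,dt$ is closed. So $\mathcal A(\cG\cC)+\mathcal A(\cC)$ does not depend on $\cC$. The shear $(t,E)\mapsto(t-T(E),E)$ preserves $\mathcal A$ for loops in $\{E>0\}$. Hence $\mathcal A(\cS^2\cC)=\mathcal A(\cC)$ in our annulus, and every closed graph meets its image.

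For small $\kappa$, Theorem~\ref{t.KAM} gives an $h$-periodic graph $\cC$ over the $t$-axis with $\cS^2(\cC)=\cC$. The connected set $\Phi^u(\cC)$ is $F$-invariant. On $\cC$ we have $\Phi^u=\sigma_+^2\circ\Phi^u\circ\cS^2$, by \eqref{e.semi}, and $\cS^2$ decreases $t$ by at least $2$. So $\Phi^u(\cC)$ is the union of the translates of a compact path by $2\pi\Z\times\{0\}$. It therefore lies in a horizontal strip and separates the two sides of this strip. Together with its vertical translates, it bounds the vertical displacement of all orbits uniformly. Hence $\rho(\Fab)\subseteq\R\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.width}]
The inequality $\delta^-\le\delta^+$ is immediate. For small $\alpha$, the lower bound follows from Theorem~\ref{t.shape} with $\kappa=1/2$.

For the upper bound, take $\kappa\le1$ as in Proposition~\ref{p.barrier}, and let $(\alpha,\beta)\in\cN$ with $0\le\beta<\alpha$. If $\alpha$ is small, Theorem~\ref{t.JKT}(c) shows that $\beta>0$ and $\mu\le\kappa$. Then $\alpha\le h\le2\pi\alpha\le\kappa$. Proposition~\ref{p.barrier} forces $w<A/(\kappa h)$, and so
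\[
\alpha-\beta\le2\alpha\mu\le C\alpha h^{-2}e^{-\pi^2/h}\le\frac C\alpha\,e^{-\pi/(2\alpha)} .
\]

This proves the theorem for $\alpha$ below some $\alpha_1>0$. For $\alpha\in[\alpha_1,1]$ we have $\delta^+\le1$. Moreover, by Theorem~\ref{t.JKT}(b), the compact segment $\{(\alpha,\alpha)\mid\alpha_1\le\alpha\le1\}$ has positive distance from the closed set $\cE$. So $\delta^-$ has a positive lower bound there, and it suffices to adjust $c$ and $C$.
\end{proof}

\section{Questions and final remarks}\label{s.questions}

\subsection{The constants in Theorem~\ref{t.width}}

We have not proved that $\alpha e^{\pi/(2\alpha)}\delta^\pm(\alpha)$ converge as $\alpha\to0$. When $A/(hw)$ is of order one, the rescaling of Section~\ref{s.width} brings $\cS^2$ close to a composition of two standard maps with twists of opposite sign. The best constants should therefore be governed by the break-up of the last invariant circle in this family, which our perturbative arguments do not reach.
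\begin{itemize}
\item Do the two limits exist, and are they equal?
\end{itemize}

\subsection{The diagonal}

It is conjectured in \cite{JKT} that $\rho(F_{\alpha,\alpha})$ increases with $\alpha$. Theorem~\ref{t.shape} gives a weak form of this near the origin. For each $\kappa>0$, we have $\rho(F_{\alpha,\alpha})\subseteq\rho(F_{\tilde\alpha,\tilde\alpha})$ whenever $(1+\kappa)\alpha\le\tilde\alpha$ and $\tilde\alpha$ is small enough. Theorem~\ref{t.locking} suggests a further question.
\begin{itemize}
\item Do the mode-locked parameters on the diagonal have density one at the origin?
\end{itemize}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l.normal}]
We follow Moser's majorant argument \cite{Mo} and keep track of $h$. The vectors $(e^{\mu+\tau},1)$ and $(-e^{\mu-\tau},1)$, divided by $(2e^\mu\cosh\tau)^{1/2}$, form an eigenbasis of $DF(0)$ with determinant $1$. In this basis,
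\[
F(\xi,\eta)=(e^h\xi+hf_1,\ e^{-h}\eta+hf_2).
\]
The $f_i$ are holomorphic in $(\xi,\eta,h,\mu)$ near $0$ and vanish to second order in $(\xi,\eta)$.

Give the monomial $\xi^i\eta^j$ the weight $i-j$, and write $f^{[k]}$ for the part of a series $f$ of weight $k$. By Birkhoff's formal normal form \cite[\S23]{SM}, there is a unique formal map $\phi=(\phi_1,\phi_2)$, tangent to the identity, with $\phi_1^{[1]}=\xi$ and $\phi_2^{[-1]}=\eta$, such that
\[
F\circ\phi(\xi,\eta)=\phi(v^{-1}\xi,\,v\eta)
\]
for some series $v$ in $\xi\eta$. Write $v=e^{-h}(1+hV)$, where $V(0)=0$. Separating weights gives
\[
(v^{-k}-e^h)\,\phi_1^{[k]}=h(f_1\circ\phi)^{[k]},\qquad(v^{-k}-e^{-h})\,\phi_2^{[k]}=h(f_2\circ\phi)^{[k]} .
\]
In particular, $\eta V=e^h(f_2\circ\phi)^{[-1]}$.

Write $\prec$ for coefficientwise majorisation, and $\hat f$ for the series whose coefficients are the moduli of those of $f$. Let $\varrho=e^{-h/2}(1+h\hat V)$. Then $v^m$ and $e^{-h}v^m$ are majorised by $\varrho^m$ for $m\ge1$, and so is $e^hv^m$ for $m\ge2$. For $k\neq0$ we expand in geometric series in $v^{|k|}$, while the case $k=0$ is immediate. This gives
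\[
\frac h{v^{-k}-e^{\pm h}}\prec\frac{2h}{1-\varrho}\prec\frac C{1-C\hat V},
\]
where $k\ne1$ for the upper sign and $k\neq-1$ for the lower one.

Now set $\xi=\eta$ and $Z(\xi)=\hat V+(\hat\phi_1+\hat\phi_2)/\xi-2$. Since $f_i\prec C(\xi+\eta)^2/(1-C(\xi+\eta))$, we obtain
\[
Z\prec\frac C{1-CZ}\cdot\frac{\xi(2+Z)^2}{1-C\xi(2+Z)},
\]
with $C$ independent of $h$ and $\mu$. The right-hand side has a factor $\xi$. So, by induction on the degree, $Z$ is majorised by the solution of the corresponding equation, which converges by the implicit function theorem.

Thus $\phi$ and $V$ converge on a fixed neighbourhood of the origin, with a common majorant. By the recursion, each coefficient is holomorphic in $\mu$, real for real $\mu$, and continuous in $h$ up to $h=0$. The same then holds for $\phi$ and for $-h^{-1}\log v$. By uniqueness, $\phi$ is odd.

Finally, the Jacobian of $\phi$ is invariant under $(\xi,\eta)\mapsto(v^{-1}\xi,v\eta)$, so it is a function $j(\xi\eta)$ with $j(0)=1$. Define $m$, with $m(0)=1$, so that $I\mapsto Im(I)^2$ is the inverse of $I\mapsto\int_0^Ij$. Then $\Psi(\xi,\eta)=\phi(m(\xi\eta)\xi,\,m(\xi\eta)\eta)$ has Jacobian $1$. Written in the coordinates $(X,Y)$, it has all the stated properties.
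\end{proof}

\end{document}
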